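\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\fo}{\mathfrak o}\newcommand{\fp}{\mathfrak p}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cA}{\mathcal A}
\newcommand{\ee}{\mathbf e}\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\st}[1]{\mathsf{#1}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Teichm\"uller curves in Prym loci]{Classification and non-existence results for Teichm\"uller curves in Prym loci of genus four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the primitive Teichm\"uller curves in all Prym loci of genus four and five of dimension at most six. Outside the minimal stratum the only ones are the arabesque curves in $\Prym(3,3)$, which we characterize by a three-torsion condition. The other eight non-minimal loci contain none. The proofs use no computer.
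\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flat surface $(X,\omega)$ with closed $\mathrm{GL}_2^+(\RR)$-orbit is a \emph{Veech surface}, and its orbit projects to a \emph{Teichm\"uller curve} in the moduli space of curves. Both are called \emph{primitive} if $\omega$ is not pulled back from a surface of smaller genus. McMullen \cite{McPrym} found infinite series of primitive curves in the \emph{Prym loci}. These consist of surfaces with an involution $\rho$ such that $\rho^*\omega=-\omega$ and $g(X)-g(X/\rho)=2$. They exist for $2\le g\le5$. The dimension of a Prym locus is four plus the number of pairs of zeros exchanged by $\rho$.

Earlier work on these loci falls into three groups.

First, in dimension four every eigenform for real multiplication is a Veech surface. This gives the Weierstrass curves in the minimal strata of genus two, three and four \cite{McPrym}.

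Second, dimension five is understood in genus two and three. In genus two the regular decagon gives the only primitive curve \cite{McTor}. In genus three, Lanneau and M\"oller \cite{LM} showed that $\Prym_3(2,1,1)$ contains no primitive curve and that $\Prym_3(2,2)^{\rm odd}$ contains at most $92$. Boulanger and Freedman \cite{BF} excluded these $92$ candidates. Both genus three papers rely on computer searches.

Third, there are non-effective finiteness theorems \cite{EFW,LNW}. They allow infinitely many curves in subvarieties of rank two, and this does happen: the \emph{arabesque} curves of Eskin, McMullen, Mukamel and Wright \cite{EMMW} form an infinite series in genus four with two triple zeros.

In this paper we carry the classification to genus four and five, and to dimension six. Let $\cA\subset\Prym_4(3,3)$ be the locus where the two zeros $z$ and $\rho z$ satisfy $3z\sim3\rho z$.

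\begin{Thm}\label{thm:arab}
The primitive Veech surfaces in $\Prym_4(3,3)$ are exactly the Prym eigenforms of non-square discriminant that lie in $\cA$.
\end{Thm}

The locus $\cA$ is the arabesque locus, see Section~\ref{sec:arab}. In the next statement $\cQ(\cdot)$ is the stratum of the quadratic differential induced by $\omega^2$ on $X/\rho$.

\begin{Thm}\label{thm:none}
None of the following Prym loci contains a primitive Teichm\"uller curve.
\[
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\text{dimension five}}&\multicolumn{2}{c}{\text{dimension six}}\\ \hline
\Prym_4(4,1,1)&\cQ(3,2,-1)&\Prym_4(2,1,1,1,1)&\cQ(2,2,1,-1)\\
\Prym_4(2,2,2)&\cQ(4,1,-1)&\Prym_4(2,2,1,1)&\cQ(4,2,-1,-1)\\
\Prym_4(2,2,1,1)&\cQ(2,1,1)&\Prym_5(3,3,1,1)&\cQ(6,2)\\
\Prym_5(4,4)&\cQ(8)&\Prym_5(2,2,2,2)&\cQ(4,4)
\end{array}
\]
\end{Thm}

\begin{Cor}
Every primitive Teichm\"uller curve in a Prym locus of genus four or five and of dimension at most six is a Weierstrass curve in $\Prym_4(6)$ or an arabesque curve.
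\end{Cor}

Together with the results above, this completes the classification in Prym loci of dimension at most five, in every genus. It falls short of a classification in all Prym loci. We do not treat $\Prym_3(1^4)$, nor the three loci $\Prym_4(1^6)$, $\Prym_5(2,2,1^4)$ and $\Prym_5(1^8)$ of dimension seven and eight. In the last three, more torsion points have to be separated than Lemma~\ref{le:dir} can handle.

We sketch the proof. As in \cite{McTor,LM}, and in Lee's recent classification \cite{Lee}, we start from M\"oller's torsion condition at a cusp. Those papers use irreducible cusps and obtain equations in roots of unity. We use cusps at which the zeros are as far apart as possible. Such cusps can be prescribed, because every direction over the trace field is periodic \cite{McInf}. We write the image of $X$ in its Prym variety as the zero set of a second order theta function. At the cusp this function determines a subdivision of the plane into lattice polygons. Each edge gives a multiplicative relation, similar to the cross-ratio equation of Bainbridge and M\"oller \cite{BM}, and we solve these relations with valuations. The few solutions that remain are excluded by the next term of the expansion at the cusp.

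The description of these Abel--Prym curves by theta functions is classical, see \cite{Verra}. Theta functions were used to cut out Teichm\"uller curves in \cite{KM}. The subdivisions are dual to tropical theta divisors in the sense of \cite{MZ}.

\section{Prym loci and theta functions}

\subsection{Real multiplication and torsion}
Except in Section~\ref{sec:arab}, $(X,\omega)$ is a primitive Veech surface in a Prym locus of genus four or five. Then $\rho$ has two fixed points or none, respectively. The Prym variety $A$ is an abelian surface with a principal polarization $\Xi$. Put $\Lambda=H_1(A,\ZZ)$.

A finite index subgroup of the affine group commutes with $\rho$, so the trace field $K$ has degree at most two. It is not $\QQ$, since $X$ is not a torus cover \cite{GJ}. We write $\sigma$ for the conjugation and $N$ for the norm of $K$, and put $\varphi=(1+\sqrt5)/2$. We use three known facts.

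\begin{Thm}\label{thm:known}
\begin{enumerate}
\item $A$ has real multiplication by an order $\fo\subset K$, with $\omega$ as an eigenform \cite{MoVHS}. We take for $\fo$ the full stabilizer of $\Lambda$ in $K$.
\item The difference of any two zeros of $\omega$ has finite order in $A$ \cite{MoPer}.
\item Every $K$-line in $\Lambda_\QQ$ is fixed by a parabolic affine diffeomorphism \cite[Theorem~A.1]{McInf}.
\end{enumerate}
\end{Thm}

\subsection{The Abel--Prym curve}
Let $u\colon X\to A$ be the Abel--Prym map, normalized by $u\circ\rho=-u$. In genus four we take $u(x)=x-\rho x$. The class of $u_*X$ is $2\Xi$, see \cite[Chapter~12]{BL}.

\begin{Lemma}\label{le:AP}
The curve $u(X)$ is the divisor of a second order theta function $\Theta$. For $g=5$ the map $u$ is an embedding. For $g=4$ it is an embedding except for an ordinary node at $0$, whose branches pass through the two fixed points of $\rho$. In particular at most one fixed point is a zero of $\omega$.
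\end{Lemma}

\begin{proof}
The form $\omega$ descends to the normalization of $u(X)$, so $u$ is birational by primitivity. The symmetric line bundle of $u(X)$ differs from $\mathcal O(2\Xi)$ by a two-torsion bundle. If this bundle were non-trivial, eight points of $A[2]$ would have odd multiplicity on $u(X)$, see \cite[\S4.7]{BL}. Each of them would come from a fixed point of $\rho$, which is impossible. The remaining claims hold because $u(X)$ has arithmetic genus five.
\end{proof}

Let $D$ be an invariant vector field on $A$ annihilated by $\omega$. The solutions of $\Theta=D\Theta=0$ are the images $\pm p$ of the exchanged zeros and, for $g=4$, the node. We call them \emph{special points}, and we also refer to the points $\pm p$ as zeros. By Theorem~\ref{thm:known} they are torsion points, and $2p\ne0$.

Let $d(p)$ be the order of vanishing of $s\mapsto\Theta(p+sD)$. A zero of order $k$ has $d=k+1$ and is a solution of multiplicity $k$. If $\omega$ has order $k\geq0$ at a fixed point and does not vanish at the other, then the node has $d=k+2$ and is a solution of multiplicity $k+2$.

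\begin{Lemma}\label{le:bezout}
Let $0\neq e\in A[2]$. Then $\sum\min(d(p),d(p+e))\le8$, where the sum is over the zeros $p$ for which $p+e$ is also a zero.
\end{Lemma}

\begin{proof}
The sum is a lower bound for the intersection number of $u(X)$ and $u(X)+e$, which is $8$ if these curves differ. If they agree, translation by $e$ is an involution of $X$ preserving $\omega$, contrary to primitivity.
\end{proof}

\subsection{The arabesque locus}\label{sec:arab}

\begin{Prop}\label{prop:arab}
The locus $\cA$ is irreducible of dimension four, closed and $\mathrm{GL}_2^+(\RR)$-invariant. Its Prym eigenforms of non-square discriminant are primitive Veech surfaces, and they are dense in $\cA$.
\end{Prop}

\begin{proof}
Let $h$ have divisor $3\rho z-3z$, with $h\circ\rho=1/h$, and put $f=h+1/h$. The anti-invariant forms are spanned by $\omega$ and $f\omega$. The invariant ones are spanned by $(h-1/h)\omega$ and a form $w\omega$, where we may assume that $w$ has trace zero over $\CC(h)$. As $h$ is totally ramified at $z$ and $\rho z$, the poles of $w$ have order at most two. Hence
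\[
w^3+(\alpha_0+\alpha_1f)w+(h-1/h)(\beta_0+\beta_1f)=0 .
\]
Conversely, a general such curve lies in $\cA$, with $\rho(h,w)=(1/h,-w)$ and $\omega$ a multiple of $dh/\bigl(h(3w^2+\alpha_0+\alpha_1f)\bigr)$. Rescaling $w$ removes one parameter, so $\cA$ is irreducible of dimension four.

On $\cA$ the number $3\int_{\rho z}^z\omega$ is the period of a locally constant absolute cycle. So $\cA$ is open in a rational hyperplane of the five period coordinates. It is therefore invariant, with the absolute periods as local coordinates. As in \cite{McPrym}, the eigenforms of a given discriminant form a closed invariant set of dimension two, hence a union of closed orbits. Those of non-square discriminant are dense.

Suppose that such an eigenform covers a surface of smaller genus. Its trace field and its zeros force a double cover of a genus two surface, branched at $z$. Both eigenforms then descend, and so does $f$. But $f$ has a pole of odd order at $z$.
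\end{proof}

The locus of the $(1,1,2,8)$ quadrilateral in \cite{EMMW} has dimension four and lies in $\Prym_4(3,3)$. Its primitive Veech surfaces are dense, so it equals $\cA$ by Theorem~\ref{thm:arab}. This identification is not used in the proofs.

\section{Suitable degenerations}

\subsection{Choosing the cusp}
A \emph{direction} is a $K$-line $\xi\subset\Lambda_\QQ$. It \emph{kills} a torsion point $x\in\Lambda_\QQ/\Lambda$ if $x\in\xi+\Lambda$, and it \emph{sees} $x$ otherwise. The $\fo$-module $\Lambda$ is locally free of rank two \cite[\S4]{McDyn}. We only use directions that are spanned by a member of a basis of $\Lambda_\fp$, for each maximal ideal $\fp$ dividing $2$ or the order of a point under consideration. By weak approximation these directions are dense in the product of the lines $\PP^1(\fo_\fp)$.

\begin{Lemma}\label{le:dir}
Let $x_1,\dots,x_k$ be non-zero torsion points with $k\le4$. If no direction sees all of them, then $k\ge3$ and there is a maximal ideal $\fp$ such that either
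\begin{enumerate}
\item $|\fo/\fp|=3$ and the $x_i$ span the four lines of $A[\fp]$, or
\item $|\fo/\fp|=2$ and two of the $x_i$ form a basis of $A[\fp]$.
\end{enumerate}
If $x,y$ is a basis of $A[\fp]$, then some direction kills $x$ and sees $y$.
\end{Lemma}

\begin{proof}
A direction kills a point if and only if it kills all its primary components. The $\fo$-span of a non-zero $\fp$-primary point meets $A[\fp]\setminus0$. So the directions killing this point lie in one of the $|\fo/\fp|+1$ fibres of $\PP^1(\fo_\fp)\to\PP^1(\fo/\fp)$. They fill the fibre exactly when the point lies in $A[\fp]$. This gives the last claim.

Assign each primary $x_i$ to its prime. If the directions killing the points assigned to some $\fp$ cover $\PP^1(\fo_\fp)$, then counting fibres gives (1) or (2). Otherwise assign the remaining points one at a time, each to one of its primes that has so far received at most one point. This is possible since $k\le4$. It creates no cover, since a cover needs three points. So some direction sees the assigned component of every $x_i$.
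\end{proof}

\subsection{Fourier coefficients}
Fix a direction $\xi$, and identify $\Lambda_\QQ$ with $K^2$ so that $\xi=K\times0$. Along the Teichm\"uller curve, $A$ is the quotient of $\CC^2$ by the vectors $(\lambda+\mu\tau,\lambda^\sigma+\mu^\sigma\tau')$ with $(\lambda,\mu)\in\Lambda$. Here $\tau'$ is a holomorphic function of $\tau\in\mathbb H$, and $\omega=du_1$. Put $\ee(x)=e^{2\pi ix}$. The characters of the torus $\mathbb T=\CC^2/(\Lambda\cap\xi)$ are $\chi^n=\ee(n^\sigma u_1+nu_2)$, for $n$ in a lattice $M\subset K$. We scale $D$ so that $D\chi^n=n\chi^n$. With suitable normalizations,
\[
\Theta=\sum_{n\in M}a_{[n]}\,\ee\bigl(Z(n)/4\bigr)\chi^n,\qquad Z(n)=(n^\sigma)^2\tau+n^2\tau'+Z_0(n),
\]
where $[n]\in M/2M$ and $Z_0$ is a rational quadratic form.

By Theorem~\ref{thm:known}(3), some parabolic acts by $(\tau,\tau')\mapsto(\tau+h,\tau'+h^\sigma)$ with $h$ totally positive. By the Schwarz lemma, $\tau'/h^\sigma-\tau/h$ is holomorphic at the cusp. Choose $0\neq\vartheta\in K$ of trace zero, and put
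\[
Q(n)=\Tr(h^\sigma n^2),\qquad Q'(n)=\Tr(\vartheta h^\sigma n^2).
\]
We write $\doteq$ for equality up to a root of unity. Then $\ee(Z(n)/4)\doteq t^{Q(n)}R^{Q'(n)}$, where $t$ is a parameter at the cusp and $\log R$ is holomorphic at $t=0$. Put $R_0=R(0)$. The family of divisors is algebraic, so we may take the $a_{[n]}$ to be convergent Puiseux series in $t$.

Let $p$ be a torsion point, lifted to $\CC^2$. Completing the square shows that $\Theta(p+\cdot)$ is proportional to $\sum\gamma^p_n\chi^n$ with
\begin{equation}\label{eq:gamma}
\gamma_n^p\doteq a_{[n]}\,t^{Q(n-c_p)}R^{Q'(n-c_p)} .
\end{equation}
We call $c_p\in M_\QQ$ the \emph{position} of $p$. It is additive in $p$, and well defined modulo $2M$. The direction kills $p$ exactly when $c_p\in2M$, and then $p$ defines a character of $M$. For two torsion points, $\gamma_n^p/\gamma_n^{p'}$ is a constant times a character of $n$. At a special point,
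\begin{equation}\label{eq:van}
\sum_n\gamma_n^p\,n^k=0\qquad(0\le k<d(p)).
\end{equation}

\subsection{Faces}
For $c\in M_\RR$, the \emph{cell} at $c$ is the convex hull of the points $n$ that minimize $\operatorname{ord}_ta_{[n]}+Q(n-c)$. The cells form a subdivision of the plane that is invariant under the point reflection in every point of $M$. A two-dimensional cell $\Pi$ is a \emph{face}. It has a unique position $c$, and it \emph{carries} the special points with this position. The leading coefficients $\gamma_n$ define a polynomial $\Theta_\Pi$, up to scale and translation in $\mathbb T$.

By the symmetry, a lattice point in the interior of a face or of an edge is its centre. So edges have lattice length one or two, and we call the latter \emph{long}. A face contains an interior lattice point exactly when its position is in $M$, and we then call it \emph{central}. The classification of polygons with at most one interior lattice point \cite{Ra} leaves the following faces, where $a,b$ is a basis of $M$. The last three are the central ones.
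\[
\begin{array}{llccl}
\text{face}&\text{vertices}&\text{points}&2\cdot\text{area}&\text{other faces}\\ \hline
\text{triangle}&0,\,a,\,a+b&3&1&\\
\text{parallelogram}&0,\,a,\,a+b,\,b&4&2&\text{see below}\\
\text{half-diamond}&\pm a,\,b&4&2&\text{see below}\\
\text{trapezoid}&\pm a,\,a+b,\,b&5&3&\text{a triangle}\\
\text{rectangle}&\pm a,\,b\pm a&6&4&\text{none}\\
\text{large triangle}&0,\,2a,\,2b&6&4&\text{none}\\
\text{diamond}&\pm a,\,\pm b&5&4&\text{see below}\\
\text{hexagon}&\pm a,\,\pm b,\,\pm(a+b)&7&6&\text{a triangle}\\
\text{square}&\pm a\pm b&9&8&\text{none}
\end{array}
\]
The last column lists the other faces up to the symmetries. A parallelogram leaves a second parallelogram, which is whole or cut by a diagonal. A diamond, or a half-diamond with its reflection, leaves a second diamond centred at $a+b$. This one is whole, halved, or cut into four triangles.

By \eqref{eq:van}, the cell of a special point $p$ has at least $d(p)+1$ lattice points. If it has exactly that many, then up to scale
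\begin{equation}\label{eq:vdm}
\gamma_n=\prod_{n'\ne n}(n-n')^{-1}.
\end{equation}
The cell of a zero is thus a face or, for a simple zero only, a long edge. The cell of the node is symmetric about $0$, and $n^2$ takes at least $d/2+1$ values on it. So it is a central face or, for $d=2$ only, a long edge. If a long edge is the cell of a special point, its polynomial has a double root.

\begin{Lemma}\label{le:count}
Let $C$ be the curve $\Theta_\Pi=0$ in the toric surface of a face $\Pi$.
\begin{enumerate}
\item Suppose that $C$ is smooth along the boundary. Then the multiplicities of the special points carried by $\Pi$ add up to $2\cdot\operatorname{area}(\Pi)$ minus the number of edges with a double root. This applies if $\Pi$ has no long edge or is a half-diamond.
\item If two different components of $C$ meet at a point of $\mathbb T$, then this point is the limit of the node and both components are reduced.
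\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The curve $C$ is reduced, and $D$ is tangent to no algebraic curve in $\mathbb T$. So $\Theta_\Pi$ and $D\Theta_\Pi$ have $2\cdot\operatorname{area}(\Pi)$ common zeros. Those on the boundary are the double roots of the edges, each with multiplicity one. Those in $\mathbb T$ persist for small $t$, with their multiplicities.

(2) Let $B$ be a small ball of generic radius around the point. As $t\to0$ the flat surfaces are stretched vertically, so their essential loops have length bounded below. The boundary loops of $u^{-1}(B)$ are short for $\omega=du_1$, so they bound discs. By the maximum principle these discs are the components of $u^{-1}(B)$. If the two components of $C$ have multiplicities $k$ and $k'$, then linking numbers show that the corresponding discs meet at least $kk'$ times. Now apply Lemma~\ref{le:AP}.
\end{proof}

\subsection{The edge relation}
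Let $e$ be an edge of a face $\Pi$, running counterclockwise from $n$ to $n'=n+\ell w$ with $w$ primitive. Suppose that $\Pi$ and its neighbour across $e$ carry special points $p$ and $p'$. The \emph{ratio} of $\Pi$ along $e$ is $\gamma^p_n/\gamma^p_{n'}$. The \emph{mismatch} $Y_e$ is the product of the ratios of the two faces, namely
\[
Y_e=(\gamma^p_n/\gamma^p_{n'})(\gamma^{p'}_{n'}/\gamma^{p'}_n).
\]
The vector $c_{p'}-c_p$ is $Q$-orthogonal to $w$. Define the \emph{modulus} $m_e\in\QQ_{>0}$ by $2Q(\cdot,c_{p'}-c_p)=m_e\det(\cdot,w)$. We have $Q'(w,\cdot)=Q(\vartheta w,\cdot)$, and $\det(\vartheta w,w)$ is a fixed rational multiple of $N(w)$. After replacing $R$ by a rational power, \eqref{eq:gamma} therefore gives
\begin{equation}\label{eq:edge}
Y_e\doteq R^{\,\ell\,m_eN(w)}\qquad\text{for all $t$ and all edges $e$.}
\end{equation}
Call non-zero numbers \emph{aligned} if, up to roots of unity, they are powers of one number with non-zero rational exponents. Then at each finite place either all of them are units or none is. By \eqref{eq:edge} the mismatches at $t=0$ are aligned.

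\begin{Lemma}\label{le:hidden}
Suppose that the cell of a zero $p$ is a long edge and that $c_p\notin M$. Then $R_0$ is a root of unity. Consequently, in every face, the leading coefficients at a torsion point have the same absolute value at vertices that are congruent modulo $2M$.
\end{Lemma}

\begin{proof}
By \eqref{eq:van} the leading coefficients at $p$ are proportional to $(1,-2,1)$. The same holds at the lift of $-p$ with the same cell, whose position is different. The computation of \eqref{eq:edge} for these two points shows that a non-zero power of $R_0$ is a root of unity. Now use \eqref{eq:gamma}.
\end{proof}

We also need \eqref{eq:edge} to the next order. Consider a lattice point beyond $e$. The order of its coefficient at $p$, relative to those of $\Pi$, is at least $m_e$. Equality holds exactly when the point has lattice distance one from $e$ and occurs in the polynomial of the neighbour. Let $\mu$ be the least relative order of such an outer coefficient, over all special points. If $y=y(0)(1+\dot y\,t^\mu+o(t^\mu))$, we call $\dot y$ the \emph{correction} of $y$. Then
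\begin{equation}\label{eq:first}
\dot Y_e=\ell\,m_eN(w)\,\dot R ,
\end{equation}
so the corrections of all mismatches are non-zero rational multiples of one number. Suppose that a face is normalized by \eqref{eq:vdm}, with outer coefficients $\varepsilon_\nu t^\mu$. Applying \eqref{eq:van} to the polynomial $P(x)=\prod_{n''\ne n,n'}(x-n'')$ gives
\begin{equation}\label{eq:corr}
(\gamma_n/\gamma_{n'})^{\displaystyle\cdot}=(n'-n)\sum_\nu\varepsilon_\nu P(\nu).
\end{equation}

\section{Solving multiplicative relations}

In this section $v$ is a finite place. For homogeneous expressions we normalize so that the least valuation of the variables is zero. We use the identity $N(x-y)=2N(x)+2N(y)-N(x+y)$.

\begin{Lemma}\label{le:A}
Let $w_1+w_2+w_3=0$, where the $w_i$ span $K$ over $\QQ$. Put $y_i=w_i^2/(w_j-w_k)$ for $\{i,j,k\}=\{1,2,3\}$. Then the three quotients $y_i/y_j$ are not aligned.
\end{Lemma}

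\begin{proof}
Suppose they are. If $v(w_1)>0$, then $y_2$ and $y_3$ are units at $v$. If all $w_i$ are units at $v$, then two of the differences have equal valuation. So all $y_i/y_j$ are global units.

If $v(w_1)>0$, we get $2v(w_1)=v(w_1+2w_3)$, which forces $v(w_1)=v(2)$. Let $n_i$ be $N(w_i)$ divided by the norm of the ideal $(w_1,w_2)$. Then $n_1n_2n_3$ divides $4$, and $|2n_j+2n_k-n_i|/n_i^2$ does not depend on $i$. If the $n_i$ had the same sign, the norm form would be semi-definite. Up to sign and order this leaves
\[
(1,1,-1),\quad(2,\pm1,-1),\quad(4,\pm1,-1),\quad(2,2,-1),\quad(2,-2,1).
\]
None of these satisfies the condition.
\end{proof}

\begin{Lemma}\label{le:B}
Let $a+b+c=0$, where $a,b$ span $K$ over $\QQ$. Then the following three numbers are not aligned:
\[
Y=\frac{b(a-b)}{c(a-c)},\qquad Y_b=\frac{c^2(a-c)}{2a^2(a-b)},\qquad Y_c=\frac{2a^2(a-c)}{b^2(a-b)} .
\]
\end{Lemma}

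\begin{proof}
Suppose they are. The equations $b^2+ab\pm2a^2=0$ have no real irrational solution $b/a$. So $V=Y_c/Y_b=(2a^2/bc)^2$ is not a root of unity, and it is aligned with the others.

If $v(a)>0$, or if $v\mid2$ and $a,b,c$ are units at $v$, then $v(Y)=0\ne v(V)$, which is impossible. If $v(b)>0$, then $v(Y)=v(b)-v(2a+b)$ and $v(Y_b)=v(2a+b)-v(2)$, which forces $v(b)=v(2)$. The same holds for $c$. Hence $V$ is a unit, and so is $Y$.

Take $a=1$. The integers $n=N(b)$ and $n'=N(c)$ satisfy
\[
nn'=\pm4,\qquad|n(2+2n-n')|=|n'(2+2n'-n)| .
\]
This forces $n=n'=\pm2$, so $b^2+b\pm2=0$, a contradiction.
\end{proof}

\begin{Lemma}\label{le:C}
Let $r\in K\setminus\QQ$, $j\ge1$ and $k\ge0$. Suppose that the numbers
\[
I=\frac{1-r}{1+r}\qquad\text{and}\qquad r^j\Bigl(\frac{1\pm r}2\Bigr)^k
\]
are aligned. Then they are units. If $k>0$, then $r=\pm\varphi^{\pm3}$, or else $j=2k$ and $r=\pm\sqrt2$. If $k=0$, then $\pm r^{\pm1}\in\{\varphi,\,1+\sqrt2,\,\varphi^3\}$ for suitable signs.
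\end{Lemma}

\begin{proof}
If $v(I)\ne0$, then $r$ and one of $(1\pm r)/2$ are units at $v$, which contradicts alignment. So all three numbers are units. From $|N(1+r)|=|N(1-r)|$ we get $N(r)=-1$ or $\Tr r=0$. Moreover $|N(r)|^j|N(1+r)|^k=4^k$.

Let $N(r)=-1$. For $k>0$ we get $\Tr r=\pm4$. For $k=0$ the number $r$ is a unit and $\Tr I=4/\Tr r$ is an integer, so $\Tr r$ divides $4$.

Let $\Tr r=0$. Then $r^2$ is rational and $r^{2j}|r^2-1|^k=4^k$. This forces $r^2=2$ and $j=2k$.
\end{proof}

\section{Excluding subdivisions}

\subsection{Pairs of diamonds}
Suppose that the subdivision refines the tiling by the diamonds centred at $0$ and $a+b$. Put $r=b/a$ and $I=(a-b)/(a+b)$. Side~1 of a diamond runs from $a$ to $b$, and side~2 from $b$ to $-a$, relative to its centre. A diamond will occur in one of the following \emph{states}.
\begin{itemize}
\item[$\st T$:] Four triangles.
\item[$\st H_a$:] Two half-diamonds with long edge $2a$, each carrying a double zero. The state $\st H_b$ arises from this one by $(a,b)\mapsto(b,-a)$.
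\item[$\st H^\circ$:] Two half-diamonds whose long edge $2a$ has a double root. Then $(\gamma_{-a},\gamma_0,\gamma_a,\gamma_b)=(\lambda^{-1},-2,\lambda,4a^2/(a^2-b^2))$ with $\lambda=-1/I$.
\item[$\st H'$:] Two half-diamonds with $(\gamma_{-a},\gamma_0,\gamma_a,\gamma_b)=(a-b,0,a+b,-2a)$.
\item[$\st W$:] Whole, carrying the node with $d=4$. Then $(\gamma_0,\gamma_{\pm a},\gamma_{\pm b})=(2a^2-2b^2,b^2,-a^2)$.
\item[$\st W'$:] Whole, with $\gamma_a/\gamma_b\doteq b/a$.
\end{itemize}
Up to roots of unity, the ratios along the two sides are $r^j(\frac{1+r}2)^k$ and $r^{-j}(\frac{1-r}2)^{-k}$, with the following exponents.
\[
\begin{array}{c|ccccccc}
&\st T&\st H_a&\st H_b&\st H^\circ&\st H'&\st W&\st W'\\ \hline
(j,k)&(1,0)&(1,1)&(2,-1)&(0,2)&(0,1)&(2,0)&(1,0)
\end{array}
\]
For the mismatches the exponents of the two diamonds add. Define $m$ and $m'$ by $I\doteq R_0^{mN(a)}$ and $I^{-1}\doteq R_0^{m'N(b)}$. By \eqref{eq:edge}, an inner edge parallel to $a$ has modulus $m$, except in state $\st H^\circ$, where it has modulus $2m$. An inner edge parallel to $b$ has modulus $m'$. So Lemma~\ref{le:C} applies whenever there is an inner edge. It gives the following moduli $m_1,m_2$ of the sides, up to their order.
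\begin{equation}\label{eq:moduli}
\begin{array}{l|l}
k>0,\ r=\pm\varphi^{\pm3}&m:m':m_1:m_2=4:4:(3j+2k):(3j+k)\\
(j,k)=(2,1),\ r=\pm\sqrt2&m:m':m_1:m_2=2:1:1:1\\
(j,k)=(3,0)&m=m',\quad m_1=m_2\in\{m,\ \tfrac32m,\ \tfrac94m\}
\end{array}
\end{equation}
The three values in the last line belong to $\varphi$, $1+\sqrt2$ and $\varphi^3$, in this order.

\begin{Prop}\label{prop:dia}
The pairs $\st H_a\st W$, $\st H_a\st H_a$, $\st H_a\st H_b$ and $\st T\st W$ do not occur. The pairs $\st H^\circ\st H_a$ and $\st H^\circ\st H_b$ do not occur if the long edge of $\st H^\circ$ is the cell of the node.
\end{Prop}

\begin{proof}
The exponents $(j,k)$ of these pairs are $(3,1)$, $(2,2)$, $(3,0)$, $(3,0)$, $(1,3)$ and $(2,1)$. We first compute the corrections. The quantities
\[
X_1=\frac{\gamma_0\gamma_{a+b}}{\gamma_a\gamma_b},\qquad X_2=\frac{\gamma_0\gamma_{b-a}}{\gamma_{-a}\gamma_b}
\]
do not depend on the point at which they are computed, and they have orders $m_1$ and $m_2$. Let $x_1$ and $x_2$ be the coefficients of $t^\mu$ in $X_1/(a-b)^2$ and $X_2/(a+b)^2$. Put $\Delta=x_2-x_1$.

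To each inner edge we attach a parameter, called $f$ if the edge is parallel to $a$ and $f'$ if it is parallel to $b$. In state $\st H_a$ the outer coefficient at $-b$ is $f/b$. In state $\st H_b$ the one at $a$ is $f'/a$. In state $\st T$, the triangle $(0,a,b)$ has the outer coefficients $(a-b)f/b$ at $-b$ and $(a-b)f'/a$ at $-a$. The triangle $(0,b,-a)$ then has $-(a+b)f/b$ at $-b$ and $(a+b)f'/a$ at $a$. In all three states, \eqref{eq:corr} turns \eqref{eq:first} for the inner edges into
\begin{equation}\label{eq:inner}
4abf+a^2\Delta=mN(a)\dot R,\qquad4abf'-b^2\Delta=m'N(b)\dot R .
\end{equation}
If $x_1=x_2=0$, each parameter $f$ contributes
\begin{equation}\label{eq:sides}
(a-b)^2f\qquad\text{and}\qquad-(a+b)^2f
\end{equation}
to the corrections along the two sides, and likewise for $f'$.

In state $\st H^\circ$, the coefficients at $\pm b$ have relative order $m$ at the node. So the equation $\Theta(0)=0$ perturbs the double root exactly at order $m$. Normalize $\gamma_a\gamma_{-a}=1$, and write $\gamma_0=-2(1-2a^2ft^\mu+\cdots)$. If $x_1=x_2=0$, then \eqref{eq:van} shows that the ratio along the long edge has correction $4abf$, and that \eqref{eq:sides} holds again.

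\emph{Case 1: $\mu<m_1,m_2$.} Then $x_1=x_2=0$ and some parameter $f$ or $f'$ is non-zero, so $\dot R\ne0$. By \eqref{eq:sides} and \eqref{eq:first} the number $I^2$ is rational. This is impossible, since $I$ is a real unit other than $\pm1$. By \eqref{eq:moduli} only the following two cases remain.

\emph{Case 2: $\st H^\circ\st H_b$ with $a=1$ and $b=\sqrt2$.} We scale so that $\mu=m'=m_1=m_2=1$ and $m=2$. Put $\Sigma=x_1+x_2$. The half-diamond of $\st H^\circ$ has the outer coefficients $2x_1$ at $a+b$ and $2x_2$ at $b-a$, and its double root persists to this order. By \eqref{eq:van}, its ratios along the long edge and along side~1 have the corrections
\[
2\Delta\qquad\text{and}\qquad(\sqrt2-1)\Delta-\Sigma/2 .
\]
Hence $2\Delta=4\dot R$, and \eqref{eq:inner} gives $f'=\Delta/(4\sqrt2)$. By \eqref{eq:corr}, the ratio of $\st H_b$ along side~1 has the correction
\[
(a-b)^2f'+\tfrac12(a-b)\bigl((a+2b)x_1+ax_2\bigr).
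\]
The two corrections along side~1 add up to $-\dot R$. This yields $7\sqrt2\,\Delta=8\Sigma$, so
\[
x_2/x_1=(7+4\sqrt2)/(7-4\sqrt2).
\]
This number is not a unit. But $a\pm b$ are units, and by \eqref{eq:gamma} the limit of $X_2/X_1$ is a root of unity times a power of the unit $R_0$.

\emph{Case 3: $\st H_a\st H_b$ or $\st T\st W$, with $a=\varphi$ and $b=1$.} All moduli are equal. Adding the equations \eqref{eq:inner} gives
\begin{equation}\label{eq:gold}
4f+x_2=x_1-4f' .
\end{equation}
We compare absolute values. The moduli determine the positions. The two faces along side~1 have the positions $c$ and $c+\frac23(a+b)$, where $c=b/3$ for $\st H_a\st H_b$ and $c=(a+b)/3$ for $\st T\st W$. Write \eqref{eq:gamma} as $|\gamma_n^p|=|a_{[n]}|\varphi^{-B(n-c_p)}$. The quadratic form $B$ is a real combination of $n^2$ and $(n^\sigma)^2$, so $B(a)-B(b)=B(a,b)$. An inner edge gives $\varphi^{4B(a,b)/3}=|I|^{-1}=\varphi^3$ in the limit, so $B(a,b)=9/4$. Put $S=|t|^{-\mu}\varphi^{-4B(a)/3}$.

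For a face at position $c$ relative to a lattice point $0$, we have $|\gamma_{-n}/\gamma_n|=\varphi^{-4B(n,c)}$. For both pairs this gives $|f|=S\varphi^2$ and $|f'|=S\varphi^{-1}$. Next compute $|\gamma_0/\gamma_a|$ in the first face along side~1 and $|\gamma_{a+b}/\gamma_b|$ in the second. For both pairs the product is $2$. Hence
\[
|X_1|=2\varphi^{-4B(a,a+b)/3},\qquad|X_2/X_1|=\varphi^{4B(a,b)} .
\]
So $|x_1|=2S\varphi^{-1}$ and $|x_2|=2S\varphi^2$. The left side of \eqref{eq:gold} has absolute value at least $2S\varphi^2$, and the right side at most $6S\varphi^{-1}$. This contradicts $\varphi^3>3$.
\end{proof}

The states $\st W'$ and $\st H'$ come from torsion points of small order. Let $\kappa$ be the character of $M$ with $\kappa(a)=\kappa(b)=-1$.

\begin{Lemma}\label{le:small}
\begin{enumerate}
\item Suppose that a diamond carries a double zero $p$, where $2p$ has order $2$, $3$ or $4$. Then $2p=\kappa$ and the state is $\st W'$.
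\item Suppose that a half-diamond carries two simple zeros whose difference has order $2$, $3$ or $4$. Then the difference is $\kappa$ and the state is $\st H'$.
\item If a diamond carries the node and a simple zero $p$, then $2p$ does not have order $3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1) and (3) the polynomial is $\gamma_0+2\gamma_a\cos x+2\gamma_b\cos y$, centred at a two-torsion point. In (1) the coordinates of $p$ lie in $\frac\pi3\ZZ$ or in $\frac\pi4\ZZ$, and not both in $\pi\ZZ$. Equation \eqref{eq:van} gives $\gamma_aa\sin x=-\gamma_bb\sin y$ and $a\cot x=b\cot y$. As $b/a$ is irrational, both cotangents vanish. In (3) we centre at the node and get $a\cot\frac x2=b\cot\frac y2$, with $x,y\in\frac\pi3\ZZ$ not both in $\pi\ZZ$. This makes $b/a$ rational.

In (2), let the zeros be at $(\chi^a,\chi^b)=(1,1)$ and $(\alpha,\beta)$. They satisfy
\[
(a+b)\gamma_{-a}\chi^{-a}+b\gamma_0+(b-a)\gamma_a\chi^a=0,\qquad b\gamma_b\chi^b=a(\gamma_{-a}\chi^{-a}-\gamma_a\chi^a).
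\]
So $\alpha\ne1$ and $\gamma_{-a}:\gamma_a=(b-a)\alpha:(a+b)$. It follows that $b(\alpha-1)(\beta+1)=a(\alpha+1)(\beta-1)$. Irrationality of $b/a$ forces $\alpha=\beta=-1$.
\end{proof}

\begin{Lemma}\label{le:primed}
Suppose that the half-diamonds have positions in $\frac12M$. Then $\st H^\circ\st W'$ does not occur. If moreover $\kappa\in A[\fp]$ for a maximal ideal $\fp$, then $\st H_a\st W'$ and $\st H'\st W$ do not occur.
\end{Lemma}

\begin{proof}
The exponents are $(1,2)$, $(2,1)$ and $(2,1)$. Let $m_0$ be the modulus of the long edge. The half-diamond $(\pm a,b)$ at position $c$ has neighbours at $-c$, $a+b$ and $b-a$. Solving for $Q$ and $c$ shows that the $b$-coordinate of $c$ is $y/(4+y)$, where $y=m_0/m_1+m_0/m_2$. So $y=4$.

By \eqref{eq:moduli} this fails for $r=\pm\varphi^{\pm3}$. Hence $(j,k)=(2,1)$ and $M=a\ZZ[\sqrt2]$. By our choice of directions, $M$ is locally free over $\fo$ at $2$. So $\fo$ is maximal at $2$, and $b\in\fp M$. But $\kappa\in A[\fp]$ is trivial on $\fp M$.
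\end{proof}

\subsection{Trapezoids}

\begin{Prop}\label{prop:trap}
A trapezoid carries no triple zero. It carries no double zero if its long edge is the cell of the node.
\end{Prop}

\begin{proof}
Put $c=-a-b$. The triangle carries a simple zero, and its ratios along the edges parallel to $a,b,c$ are $b/c$, $c/a$, $a/b$. For a triple zero, \eqref{eq:vdm} gives the mismatches $Y$, $Y_b$, $Y_c$ of Lemma~\ref{le:B} along these edges. So this case is impossible.

For a double zero, scale so that $a=2-q^2$, $b=q^2$ and $c=-2$. For a suitable sign of $q$, equation \eqref{eq:van} gives
\[
(\gamma_{-a},\gamma_0,\gamma_a,\gamma_b,\gamma_{a+b})=\Bigl(\lambda^{-1},-2,\lambda,\frac a{q+1},\frac{-2a}{q(q+2)}\Bigr),\qquad\lambda=\frac{q+2}{q(q+1)} .
\]
Up to sign, the mismatches are $\lambda^{-4}$ along the long edge, $\lambda^{-1}$ along the top, and
\[
Y_b=\frac{(q+2)^2}{(q+1)a^2},\qquad Y_c=\lambda^3/Y_b
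\]
along the sides. The substitution $q\mapsto2/q$ exchanges the roles of $b$ and $c$. The minimal polynomial of $q$ is quadratic or an even quartic.

Let $v$ be a finite place of $K(q)$. If $v(q)<0$, then $v(Y_c)=0\ne v(\lambda)$. If $0<v(q)\ne v(2)$, or if $v(q)=0<v(a)$, then exactly one of $v(\lambda)$ and $v(Y_b)$ vanishes. So $v(a)=v(q)\in\{0,v(2)\}$ at every place. At most one of $q+1$ and $(q+2)/q$ is a non-unit at $v$.

If this happens at some place, then $Y_b\doteq\lambda$ or $Y_b\doteq\lambda^2$, and by symmetry we may assume the latter. Then \eqref{eq:edge} gives $N(b/a)<0$, so $q$ is real in some embedding. Hence $q^2(q+1)=\pm(2-q^2)^2$. The resulting polynomials are $q^4-q^3-5q^2+4$ and $(q+2)(q^3-q^2-q+2)$. The quartic and the cubic are irreducible, so this is impossible.

Thus $q+1$, $(q+2)/q$ and $a/q$ are units. Suppose that $q\notin K$. Taking norms to $K$ and then to $\QQ$, we find for $n=N(b)$ and $T=\Tr b$ that
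\[
|n-T+1|=1,\qquad|n-4T+16|=|n|=(n-2T+4)^2 .
\]
These equations have no solution. So $q\in K$, and $n=N(q)$ and $T=\Tr q$ satisfy
\[
|n+T+1|=1,\qquad|n+2T+4|=|n|=|(n+2)^2-2T^2| .
\]
The real solutions are $(n,T)=(-1,-1)$ and $(-4,2)$. Up to symmetry and conjugation, $q=\varphi^{-1}$.

Now $a=\varphi$, $b=\varphi^{-2}$, and the coefficients are $(\varphi^{-2},-2,\varphi^2,1,-2)$. The moduli of the side $b$, the side $c$, the top and the long edge are proportional to $1,\frac54,2,4$. So the side $b$ alone has the least modulus $\mu$, and the double root persists up to order $2\mu$. Let $\varepsilon\ne0$ be the outer coefficient at $2a+b$. Keeping $\gamma_0=-2$ and $\gamma_a\gamma_{-a}=1$, we get $\dot\gamma_a=\dot\gamma_b=\varphi^2\varepsilon/2$ from \eqref{eq:van}.

The triangle $(a,2a+b,a+b)$, normalized by \eqref{eq:vdm}, has the outer coefficients $-\varphi^2\varepsilon$ at $0$ and $\varphi^3\varepsilon/2$ at $b$. By \eqref{eq:corr} its ratio along $c$ has the correction $(4\varphi^2-\varphi^4)\varepsilon$. So $\dot Y_c=(5\varphi^2-\varphi^4)\varepsilon$, while the mismatch along the long edge has the correction $-2\varphi^2\varepsilon$. Their quotient is irrational, contrary to \eqref{eq:first}.
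\end{proof}

\subsection{Rectangles and large triangles}
The neighbour of a face across a long edge is its reflection in the midpoint of that edge. So the mismatch is the square of the ratio. For a rectangle with vertices $\pm a$ and $b\pm a$, it follows that
\begin{equation}\label{eq:rectpos}
c_p=\frac{m_{\rm bottom}}{m_{\rm bottom}+m_{\rm top}}\,b .
\end{equation}
The position of a large triangle is its circumcentre for $Q$, and the triangle is acute. So the position lies in the interior of the medial triangle. In particular $2c_p\notin M$, and $3c_p\in M$ only if the three moduli are equal.

\begin{Prop}\label{prop:big}
Let $\Pi$ be a rectangle or a large triangle carrying a zero $p$.
\begin{enumerate}
\item If $d(p)=5$, then $2c_p\in M$.
\item Let $d(p)=4$, and let the edge with midpoint $n_0$ have a double root. Then $R_0$ is not a root of unity and $2c_p\notin M$. Moreover, either $3(c_p-n_0)\in2M$, or $\Pi$ is a large triangle and $\Theta_\Pi$ is a square.
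\item If $d(p)=3$ and $\Pi$ carries no other special point, then $R_0$ is not a root of unity and $3c_p\notin M$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) For a large triangle with edges $2w_i$, formula \eqref{eq:vdm} gives vertex coefficients proportional to the numbers $y_i$ of Lemma~\ref{le:A}, up to sign. So $\Pi$ is a rectangle. Both long edges have the ratio
\[
\frac{(a-b)(2a-b)}{(a+b)(2a+b)}\ne\pm1 .
\]
So their moduli agree, and $c_p=b/2$.

(2) For a rectangle let the bottom row be $(\lambda^{-1},-2,\lambda)$. From \eqref{eq:van} we get
\[
(a+b)(2a+b)\lambda^{-1}+2(a^2-b^2)+(a-b)(2a-b)\lambda=0,
\]
\[
a\gamma_{a+b}=(a+b)\lambda^{-1}+a-b,\qquad\gamma_{b-a}=\lambda\gamma_{a+b}.
\]
If $|\lambda|=1$, the imaginary part of the first equation forces $\lambda=\pm1$, and neither value is a solution. The ratios along the bottom and the top are $\lambda^{-2}$ and $\lambda^{-1}$. So $c_p=2b/3$ by \eqref{eq:rectpos}.

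For a large triangle with vertices $0,2x,2y$, let $(\gamma_0,\gamma_x,\gamma_{2x})=(1,-2\lambda,\lambda^2)$. Then \eqref{eq:van} has the two solutions
\[
(\lambda,\gamma_{2y})=\Bigl(\frac{y(x+y)}{(2x-y)(x-y)},\frac{2x^2(x+y)}{(2x-y)(x-y)^2}\Bigr),\qquad\Bigl(\frac y{y-x},\frac{x^2}{(x-y)^2}\Bigr).
\]
The first is excluded by Lemma~\ref{le:B} with $(a,b,c)=(x,y-x,-y)$. For the second, $\Theta_\Pi$ is a square and $|\gamma_{2x}|\ne|\gamma_{2y}|$.

(3) By Lemma~\ref{le:count}(1), either two edges have double roots, or the curve is singular at a boundary point.

Let $\Pi$ be a rectangle. In the singular case $\Theta_\Pi=(\chi^a-z_0)P$, where $z_0$ is a double root of one row. By Lemma~\ref{le:count}(2), the factor $P$ is irreducible and vanishes to order three along $D$ at $p$. By \eqref{eq:vdm} its two rows have the roots $z_0$ and $1/z_0$, with $|z_0|\ne1$. So exactly one long edge of $\Pi$ has ratio $\pm1$, contrary to \eqref{eq:edge}.

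Otherwise the rows are proportional to $(\lambda^{-1},-2,\lambda)$ and $(\lambda'^{-1},-2,\lambda')$. Comparing the first two logarithmic derivatives of the rows at $p$ gives $\lambda=1/\lambda'=(b+2a)/(b-2a)$. Both long edges have the ratio $\lambda^{-2}$, which is not a root of unity, and $c_p=b/2$.

Let $\Pi$ be a large triangle. A pair of distinct lines meeting on the boundary has $d\le2$. So in all cases
\[
\Theta_\Pi=(1+\alpha\chi^x+\beta\chi^y)^2+\eta\chi^{x+y}.
\]
By \eqref{eq:van}, $1:\alpha:\beta$ equals $w:y:x$ up to signs, where $w=(x-y)^2/(x+y)$ if $\eta\ne0$ and $w=x-y$ if $\eta=0$. Since $|x|\ne|y|$, the number $R_0$ is not a root of unity. If $v(x)\ne v(y)$, exactly two of $w,x,y$ have the same valuation, which contradicts alignment. So $y/x$ and $w/x$ are units.

If $3c_p\in M$, the moduli are equal. The product of the mismatches is one, so $N(x)+N(y)+N(x-y)=0$. Then $N(y)=N(x)$, $N(x-y)=-2N(x)$ and $N(x+y)=6N(x)$. So $w/x$ is not a unit, a contradiction.
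\end{proof}

\section{Loci with one pair of zeros}

The locus $\cQ(2,1,1)$ is excluded by Lemma~\ref{le:AP}. In the other loci let $\pm p$ be the exchanged zeros.

\subsection{The case $\Prym_5(4,4)$}
By Lemma~\ref{le:bezout} with $e=2p$ we have $4p\ne0$. In a direction that sees $4p$ we have $2c_p\notin M$. The cell of $p$ is then a non-central face with six points. This contradicts Proposition~\ref{prop:big}(1).

\subsection{The case $\Prym_4(2,2,2)$}
Take a direction that sees $2p$. The node lies in a central face, and $p$ lies in a non-central face with at least four points. This is the pair $\st H_a\st W$, which is excluded by Proposition~\ref{prop:dia}.

\subsection{The case $\Prym_4(4,1,1)$}
Take a direction that sees $2p$. The node has $d=6$, so its cell is a hexagon or a square.

A hexagon has vertices $\pm w_i$ with $w_1+w_2+w_3=0$. By \eqref{eq:van} the coefficient at $w_i$ is proportional to $(w_j-w_k)/w_i$. The triangle carries $p$. The mismatches are then the quotients of Lemma~\ref{le:A}, a contradiction.

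For a square, the cell of $p$ is a long edge. By Lemma~\ref{le:hidden} we may assume that $(\gamma_{b-a},\gamma_b,\gamma_{a+b})=(\lambda^{-1},-2,\lambda)$ at the node, with $|\lambda|=1$. Applying \eqref{eq:van} to $n^2(n^2-a^2)$ gives
\[
(a+b)^2(2a+b)\lambda+2(a^2-b^2)b+(a-b)^2(b-2a)\lambda^{-1}=0 .
\]
The imaginary part forces $\lambda=\pm1$, and neither value is a solution.

\subsection{The case $\Prym_4(3,3)$}

\begin{proof}[Proof of Theorem~\ref{thm:arab}]
By Proposition~\ref{prop:arab} it remains to show that $p=z-\rho z$ satisfies $3p=0$. Suppose not, and take a direction that sees $2p$ and $3p$. By Proposition~\ref{prop:trap} the cell $\Pi$ of $p$ is a rectangle or a large triangle. The cell of the node is then a long edge. By Proposition~\ref{prop:big}(2), $\Pi$ is a large triangle and $\Theta_\Pi=L^2$ for a trinomial $L$.

Consider the four first order theta functions with half-integer characteristics whose exponents include the vertices of $\frac12\Pi$. Their leading forms at $p$ are trinomials that differ only by signs. By \eqref{eq:gamma} their squares have the same vertex coefficients as $\Theta_\Pi$. So one of them, say $\theta$, has leading form $L$. Its leading binomial at the origin vanishes there, so $\theta$ is odd.

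Scale $\theta$ so that $E=\Theta-\theta^2$ has no terms in the class of the vertices of $\Pi$ modulo $2M$. Then $E\ne0$, since $\Theta$ is reduced, and $E(0)=0$. Near $p$ we have $E=\varepsilon(E_0+o(1))$, where $\varepsilon\to0$ and $E_0\ne0$ is supported on the midpoints of the edges of $\Pi$. The midpoint of the cell of the node does not occur in $E_0$, since it would be the only leading term of $E(0)$. So $E_0$ has at most two terms, and $E_0$ and $DE_0$ do not both vanish at $p$.

Write $\theta(p+sD)=\alpha+\beta s+\eta s^2+\cdots$. Here $\alpha,\beta\to0$, while $\eta$ has a non-zero limit. The function $\theta^2+E$ vanishes to order four in $s$. The coefficients of $s^2$ and $s^3$ give $\alpha,\beta=O(\varepsilon)$. The coefficients of $1$ and $s$ then show that $E_0$ and $DE_0$ both vanish at $p$, a contradiction.
\end{proof}

\section{Loci with two pairs of zeros}

Let $\pm p$ and $\pm p'$ be the exchanged zeros, with $d(p)\ge d(p')$. Lemma~\ref{le:dir}, applied to $2p$, $2p'$ and $p\pm p'$, leaves four cases.
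\begin{itemize}
\item[(G)] Some direction sees all four points. In this direction $c_p,c_{p'}\notin M$, and $c_p\not\equiv\pm c_{p'}$ modulo $2M$.
\item[(E1)] The four points have order three, and $2p,2p'$ is a basis of $A[\fp]$.
\item[(E2)] The points $2p,2p'$ have order two and form a basis of $A[\fp]$.
\item[(E3)] We have $2p=2p'$, and the four points have order two and lie in $A[\fp]$.
\end{itemize}
Lemma~\ref{le:bezout} with $e=2p$ excludes (E3) unless all exchanged zeros are simple.

\subsection{The case $\Prym_5(2,2,2,2)$}
By Lemma~\ref{le:bezout} the points $2(p\pm p')$ are non-zero. Here we apply Lemma~\ref{le:dir} to $2p$, $2p'$ and $2(p\pm p')$ instead.

Suppose that a direction sees these four points. Then $p$ and $p'$ lie in different non-central faces with four points. The pairs $\st H_a\st H_a$ and $\st H_a\st H_b$ are excluded by Proposition~\ref{prop:dia}. So there are two parallelograms. By \eqref{eq:vdm} both edges parallel to $a$ have the mismatch $I^2$, so their moduli agree. The positions of the two neighbours across these edges differ by $2b$. Hence adjacent positions differ by $b$, and the direction kills one of $2(p\pm p')$, a contradiction.

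Otherwise take a direction that sees both $2(p\pm p')$. It kills exactly one of $2p$ and $2p'$, say $2p$. By Lemma~\ref{le:dir} this point has order $2$, $3$ or $4$. If the order is two, then $2p,2p'$ is a basis of $A[\fp]$. The faces are a diamond and a half-diamond. Lemma~\ref{le:small}(1) gives the pair $\st H_a\st W'$, which Lemma~\ref{le:primed} excludes.

\subsection{The case $\Prym_4(2,1,1,1,1)$}
Take a direction as in (G) if there is one. Otherwise take one that sees $2p$ and $2p'$. The node has $d=4$, and its face carries no other special point. By Lemma~\ref{le:count}(1) this face is a diamond or a square.

Suppose it is a diamond. The second diamond is not whole, since it carries no special point with position in $M$. The pair $\st T\st W$ is excluded by Proposition~\ref{prop:dia}. In state $\st H^\circ$ the cell of one zero would be a long edge, and Lemma~\ref{le:hidden} would contradict $|I|\ne1$. So a half-diamond carries two simple zeros, and we are not in case (G). Their difference has order $2$, $3$ or $4$. Lemma~\ref{le:small}(2) gives the pair $\st H'\st W$ in case (E3), which Lemma~\ref{le:primed} excludes.

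Suppose the face is a square. Then the cells of the zeros are long edges. By Lemma~\ref{le:hidden} we may assume $(\gamma_{b-a},\gamma_b,\gamma_{a+b})=(\lambda^{-1},-2,\lambda)$ at the node, with $|\lambda|=1$. Equation \eqref{eq:van} reads
\[
\gamma_0=-2\gamma_a-2(\lambda+\lambda^{-1}-2),\qquad\lambda(a+b)^2+\lambda^{-1}(a-b)^2-2b^2+\gamma_aa^2=0 .
\]
By Lemma~\ref{le:count}(1), either the other edges also have double roots, or the curve is singular at the double root of the top row. The first alternative means $\gamma_a=\pm2$. The second means $(\gamma_a-2)(\lambda+\lambda^{-1}-2)=0$. If $\gamma_a$ is real, then $\lambda=\pm1$, and $\lambda=-1$ gives $\gamma_a>2$. So $\lambda=1$ in every case, and
\[
\Theta_\Pi=(\chi^a-2+\chi^{-a})(\chi^b-2+\chi^{-b}).
\]
This contradicts Lemma~\ref{le:count}(2).

\subsection{The case $\Prym_5(3,3,1,1)$}
In case (G), the triple zero lies in a rectangle or a large triangle, by Proposition~\ref{prop:trap}. The cell of $p'$ is then a long edge. So Lemma~\ref{le:hidden} contradicts Proposition~\ref{prop:big}(2).

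In case (E2), take a direction that kills $2p'$ and sees $2p$. Again $p$ lies in a rectangle or a large triangle, and the cell of $p'$ is a long edge. Now $2c_p\in M$ contradicts Proposition~\ref{prop:big}(2).

In case (E1), take a direction that kills $2p$ and sees $2p'$. Then $p$ lies in a central face. Centre this face at the two-torsion point $3p$, so that $\gamma_n=\gamma_{-n}$. The zero differs from the centre by a character $e^{i\psi}$ of order three. Equation \eqref{eq:van} gives
\begin{equation}\label{eq:trig}
\sum\gamma_nn\sin\psi(n)=\sum\gamma_nn^2\cos\psi(n)=\sum\gamma_nn^3\sin\psi(n)=0 .
\end{equation}
The first and third equations require three pairs $\pm n$ with $\sin\psi(n)\neq0$, or none. This excludes the diamond. For a hexagon they force $\psi(w_1)=\psi(w_2)=\psi(w_3)$, and then \eqref{eq:trig} is an invertible Vandermonde system.

So the face is a square, and the cell of $p'$ is a long edge. By Lemma~\ref{le:hidden} we have $|\gamma_{a+b}|=|\gamma_{a-b}|$. Up to symmetry, $\psi(b)=0$ or $\psi(a)=\psi(b)$. In the first case \eqref{eq:trig} gives
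\[
\gamma_{a+b}(a+b)(2a+b)=\gamma_{a-b}(a-b)(2a-b),
\]
which is impossible. In the second case it gives, for $\gamma_{a+b}=1$,
\[
\gamma_a=\frac{a+2b}{a-b},\qquad\gamma_b=-\frac{2a+b}{a-b},\qquad\gamma_{a-b}=-\frac{\gamma_a\gamma_b}2 .
\]
A double root on an edge would mean $\gamma_b=-2\gamma_a$ or $\gamma_a=-2\gamma_b$, that is, $ab=0$.

\subsection{The case $\Prym_4(2,2,1,1)$}
Here the double zeros are exchanged, and the node has $d=2$.

Consider first a direction as in (G) or, in case (E1), one that kills $2p'$ and sees $2p$. The double zero lies in a non-central face with at least four points. We go through the possibilities.
\begin{itemize}
\item A parallelogram leaves no cell for the node.
\item For a trapezoid, the cell of the node is the long edge. This contradicts Proposition~\ref{prop:trap}.
\item A rectangle or a large triangle contradicts Proposition~\ref{prop:big}(3). Indeed, in case (G) Lemma~\ref{le:hidden} applies to $p'$, and in case (E1) we have $3c_p\in M$.
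\item For a half-diamond, the long edge has no double root, so the node belongs to the second diamond. In case (G), Lemma~\ref{le:count}(1) shows that this diamond has state $\st H^\circ$, contrary to Proposition~\ref{prop:dia}. In case (E1) it is whole and carries the node and $\pm p'$, contrary to Lemma~\ref{le:small}(3).
\end{itemize}

In case (E2), take a direction that kills $2p$ and sees $2p'$. Then $p$ lies in a central face. It differs from a two-torsion centre by a character $e^{i\psi}$ of order four, and the first two equations of \eqref{eq:trig} hold.

For a diamond, Lemma~\ref{le:small}(1) gives the state $\st W'$. The node belongs to the other diamond, which has state $\st H^\circ$. This contradicts Lemma~\ref{le:primed}. For a hexagon, exactly one $\cos\psi(w_i)$ is non-zero, contrary to \eqref{eq:trig}.

For a square, the cell of $p'$ is a long edge, so $|\gamma_{a+b}|=|\gamma_{a-b}|$. If $\cos\psi(a)=\cos\psi(b)=0$, then \eqref{eq:trig} gives $|a+b|=|a-b|$, which is false. So we may assume $\psi(a)=\pi/2$ and $\psi(b)=0$, after changing the centre. Then $\gamma_b=\gamma_0=0$, and the double root lies on the edges parallel to $b$. Write $(\gamma_{a+b},\gamma_a,\gamma_{a-b})=(\lambda,-2,\lambda^{-1})$ with $|\lambda|=1$. By \eqref{eq:trig} we have $\lambda(a+b)-2a+\lambda^{-1}(a-b)=0$, so $\lambda=1$. Then
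\[
\Theta_\Pi=(\chi^a+\chi^{-a})(\chi^b-2+\chi^{-b}),
\]
contrary to Lemma~\ref{le:count}(2). This completes the proof of Theorem~\ref{thm:none}. \qed

\end{document}
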